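\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{The optimal density bound for nested cycles\\ without geometric crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the least number of edges that forces an $n$-vertex graph to contain $k$ edge-disjoint cycles with nested vertex sets and compatible cyclic orders. Ai, Gutin and Hao recently proved that $f_k(n)=O_k(n)$; their argument gives a constant of size $2^{\Omega(k^2)}$. We determine the order of magnitude in both variables: $f_k(n)=\Theta(n\min\{n,3^k\})$, with absolute implied constants. Complete bipartite graphs give the lower bound. For the upper bound, we construct the cycles directly in graphs of moderate order, and show that in larger graphs each further cycle costs a factor smaller than three in density.
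\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A graph $G$ has $|G|$ vertices and $e(G)$ edges, and if it is nonempty its \emph{density} is $\rho(G)=e(G)/|G|$.

\begin{definition}
Cycles $C_1,\ldots,C_k$ are \emph{nested without geometric crossings} if
\begin{enumerate}
\item $V(C_1)\supseteq\cdots\supseteq V(C_k)$;
\item no two of them share an edge; and
\item for $i<k$, the cycle $C_i$, traversed in a suitable direction, visits the vertices of $C_{i+1}$ in their cyclic order on $C_{i+1}$.
\end{enumerate}
\end{definition}

Following~\cite{AGH}, we speak of a \emph{$k$-layer family}. Its \emph{outer cycle} is $C_1$, and its \emph{length} is $|C_1|$. We write $f_k(n)$ for the smallest integer $m$ such that all $n$-vertex graphs with at least $m$ edges contain a $k$-layer family.

The problem goes back to Erd\H{o}s~\cite{Erdos}. Without (iii), linear bounds are due to Bollob\'as~\cite{Bollobas} for two cycles and to Chen, Erd\H{o}s and Staton~\cite{CES} for any fixed number. With (iii), the case $k=2$ was settled by Gil Fern\'andez, Kim, Kim and Liu~\cite{GKKL}. For fixed $k\ge3$, Xu, Zeng and Zhang~\cite{XZZ} bounded $f_k(n)/n$ by a power of $\log n$. Dragani\'c~\cite{Draganic}, who traces the conjecture of a linear bound to Thomassen, bounded it by $2^{O_k(\log^*n)}$.

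Ai, Gutin and Hao~\cite{AGH} proved the conjecture, showing that $f_k(n)\le c_kn$. They do not optimise $c_k$. Their induction multiplies the constant by more than $256^j$ in passing from $j$ to $j+1$ layers, so the value it yields is $2^{\Omega(k^2)}$. We know of no smaller value in the literature. Our main result gives the dependence on $k$ up to an absolute factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every $k\ge1$, every graph $G$ of density at least $c\,3^k$ contains $k$ nested cycles without geometric crossings, each of length at most $(\log|G|)^{ck}$. Moreover, for all $k\ge2$ and $n\ge1$,
\[
\tfrac14\,n\min\{n,3^k\}\le f_k(n)\le c\,n\min\{n,3^k\}.
\]
\end{theorem}

The lower bound comes from parity. In a bipartite graph, the vertices of $C_{i+1}$ cut $C_i$ into arcs of odd length, and by (ii) none of these arcs is a single edge. Hence $|C_i|\ge3|C_{i+1}|$ and $|C_1|\ge4\cdot3^{k-1}$. With $a=2\cdot3^{k-1}-1$, the graph $K_{a,n-a}$ therefore has no $k$-layer family. For $n\ge2a$ this gives $f_k(n)>a(n-a)\ge3^kn/4$. For $n<2a$, the balanced complete bipartite graph gives $f_k(n)>n^2/4$. We do not determine the leading constant. In particular, we leave open whether density $(2+o(1))3^{k-1}$ suffices as $k\to\infty$.

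We use the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS}, the tree-embedding method of Friedman and Pippenger~\cite{FP}, and Haxell's matching theorem~\cite{Haxell}. From~\cite{AGH} we take the extraction argument, a reservoir lemma, and the idea of making a minimal choice in order to obtain local sparsity. Lemma~\ref{lem:outer} is a quantitative relative of the constructions in~\cite{AGH,Draganic}, and the recursive trees of Section~\ref{sec:layer} are a variant of those in~\cite{Draganic}. Lemma~\ref{lem:block} is the blocking-set argument of Bodwin and Patel~\cite{BP}.

\subsection*{Overview of the proof}

A layer is added by replacing each edge of the outer cycle with a path. Section~\ref{sec:moderate} deals with graphs on at most $\exp(k^3)$ vertices. If the order is close to $3^k$, all replacement paths can have length three. If the order is polynomially larger and small sets are very sparse, we use short paths for nearly all edges, and occasional long paths to leave the regions already used. In the remaining case, a small subgraph contains most of the layers and the rest of the graph supplies the others.

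Section~\ref{sec:layer} treats larger graphs. We find a subgraph retaining a proportion $0.35$ of the density in which every short family extends by a layer, provided that its vertices carry suitable private trees. The new family again carries private trees, so the step can be repeated. Supplying the trees for $t$ steps costs a single factor $O(t)$ in density. Since $0.35>1/3$, a large constant number $t$ of layers costs less than $3^t$ in total. This closes an induction on $k$ in Section~\ref{sec:proof}.

\subsection*{Notation}

For $U\subseteq V(G)$, write $e(U)=e(G[U])$ and $\rho(U)=\rho(G[U])$. Let $\Gamma_G(U)$ be the set of vertices with a neighbour in $U$, and let $N_G(U)=\Gamma_G(U)\setminus U$. The minimum degree is $\delta(G)$. The \emph{local density} $D_G(m)$ is the largest density of a subgraph with at most $m$ vertices. Logarithms are natural unless a base is shown. Stars are rooted at their centres, and roots are not counted as leaves.

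\section{Preliminaries}

\begin{lemma}\label{lem:orient}
If $\rho(G)\ge d>0$, then some induced subgraph has density and minimum degree at least $d$. If $d$ is an integer, then some nonempty subgraph has an orientation with all out-degrees equal to $d$.
\end{lemma}
\begin{proof}
In a minimal induced subgraph of density at least $d$, every vertex set $S$ meets at least $d|S|$ edges. This gives the degree bound. By Hall's theorem, each vertex can then be assigned $d$ incident edges, with no edge assigned twice.
\end{proof}

We also use the Moore bound: an $n$-vertex graph with no cycle of length at most $2\ell$ has at most $2n^{1+1/\ell}$ edges.

\subsection{Ears and crowns}

An \emph{ear} on an edge $uv$ is a $u$--$v$ path of length at least two. Suppose that each edge of the outer cycle of a family receives an ear, and that the interiors of these ears are disjoint from each other and from the cycle. Their union is then a new outer cycle: the order is preserved, and each of its edges has a new endpoint.

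A \emph{$0$-crown} on an edge is the edge itself. A \emph{$j$-crown} is obtained by choosing an ear and then a $(j-1)$-crown on each edge of the ear, always using new vertices. If all ears have length at most $\mu$, it has at most $\mu^j+1$ vertices. A cycle with $(k-1)$-crowns on all its edges, built in the same way, is a $k$-layer family. During such a construction, an edge that is still to receive a $j$-crown is a \emph{task of depth $j$}, and it is \emph{open} if $j\ge1$. The tasks, including those of depth zero, form a cycle through all vertices used so far.

\subsection{Expansion and private trees}

Let $\sigma(x)=1/(80\log^2(15x))$. A graph $H$ is a \emph{weak expander} if $|N_H(U)|\ge\sigma(|U|)|U|$ whenever $1\le|U|\le|H|/2$. The next lemma is~\cite[Lemma~2.3]{AGH} with a flatter potential, which reduces the loss in density.

\begin{lemma}\label{lem:extract}
If $\rho(G)\ge d>0$, then $G$ has an induced weak expander $H$ with $\rho(H)\ge0.9d$, $\delta(H)\ge0.9d$ and $D_G(|H|-1)\le0.95d$.
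\end{lemma}
\begin{proof}
Put $\psi(x)=0.95-1/(20\log(15x))$ and $\Psi(x)=x\psi(x)$. For $x\ge1$, both $\psi(x)$ and $\Psi'(x)$ lie between $0.9$ and $0.95$. Let $H$ be an induced subgraph of least order $N\ge1$ with $e(H)\ge d\Psi(N)$. The two density bounds are immediate, and $\delta(H)\ge d(\Psi(N)-\Psi(N-1))\ge0.9d$.

Let $1\le u=|U|\le N/2$ and $s=|N_H(U)|$. If $u+s=N$, there is nothing to prove. Otherwise every edge of $H$ lies in one of the proper subsets $U\cup N_H(U)$ and $V(H)\setminus U$, so $\Psi(N)\le\Psi(u+s)+\Psi(N-u)$. Hence
\[
s\ge\Psi(u+s)-\Psi(u)\ge\Psi(N)-\Psi(N-u)-\Psi(u)\ge u(\psi(2u)-\psi(u))\ge\sigma(u)u.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:forest}
Let $X,B\subseteq V(G)$ be disjoint, and let every vertex of $X\cup B$ have at least $b>0$ neighbours in $B$. Suppose that $\Delta\ge3$ is an integer, $m\ge16\Delta$ and $D_G(m)\le b/(8\Delta)$. Let $T$ be a rooted tree of maximum degree at most $\Delta$ with $|X||T|\le m/16$. Then the vertices of $X$ are the roots of disjoint copies of $T$ whose other vertices lie in $B$.
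\end{lemma}
\begin{proof}
Let $J=G[X\cup B]$ and $m'=\lfloor m/(8\Delta)\rfloor$. Call a subgraph $S\subseteq J$ of maximum degree at most $\Delta$ \emph{extendable} if, whenever $|U|\le2m'$,
\[
|\Gamma_J(U)\setminus V(S)|\ge(\Delta-1)|U|-\sum_{v\in U\cap V(S)}(d_S(v)-1).
\]
The leaf-extension lemma (see~\cite{Montgomery}, or~\cite[Lemma~3.2]{AGH}) states the following. If $S$ is extendable and $|\Gamma_J(U)|\ge|S|+2\Delta m'+1$ whenever $m'\le|U|\le2m'$, then a new leaf can be attached at any vertex of degree less than $\Delta$ so that the result is extendable.

Let $1\le|U|\le2m'$ and $Y=\Gamma_J(U)\cap B$. Then $e(U\cup Y)\ge b|U|/2$, so the bound on $D_G(m)$ forces $|Y|\ge3\Delta|U|$. Thus the edgeless graph on $X$ is extendable. Since $m/16<\Delta m'$, the forest can be grown one leaf at a time.
\end{proof}

\subsection{Disjoint representatives}

We use Haxell's theorem~\cite{Haxell} in the following slightly weakened form.

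\begin{lemma}\label{lem:haxell}
Let $(\mathcal F_i)_{i\in I}$ be finitely many families of nonempty sets of size at most $h$. Suppose that, for every nonempty $J\subseteq I$ and every set $Z$ with $|Z|\le2h|J|$, some member of $\bigcup_{i\in J}\mathcal F_i$ avoids $Z$. Then there are pairwise disjoint sets $F_i\in\mathcal F_i$, $i\in I$.
\end{lemma}

\begin{corollary}\label{cor:spread}
Let $R\ge1$ and $n\ge2$ be integers, and suppose that the hypothesis of Lemma~\ref{lem:haxell} holds whenever $|Z|\le2hR|J|$. Given at most $n^2$ \emph{test sets}, each of size at least $9hR\log n$, the $F_i$ can be chosen so that their union contains at most $2|T|/R$ elements of each test set $T$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:haxell} to $R$ copies of each family. For each $i$, independently keep one of its $R$ representatives, chosen uniformly. The number of elements used in $T$ is a sum of independent variables in $[0,h]$, with mean at most $|T|/R$. By Chernoff's bound, it exceeds $2|T|/R$ with probability at most $\exp(-|T|/(3hR))\le n^{-3}$.
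\end{proof}

\section{Graphs of moderate order}\label{sec:moderate}

In this section $k$ is sufficiently large, and asymptotic notation refers to $k\to\infty$. We prove the theorem for graphs with at most $\exp(k^3)$ vertices.

\subsection{Ears of length three}

\begin{lemma}\label{lem:clean}
Let $|G|\le n$ and $a,b,s>0$. By deleting at most $n^2s/a+bn$ edges and discarding isolated vertices, one can obtain a possibly empty graph $H$ with the following properties. All degrees are at least $b$. For all adjacent $v,u$, fewer than $a$ neighbours $w\ne v$ of $u$ have fewer than $s$ common neighbours with $v$.
\end{lemma}
\begin{proof}
Repeatedly delete a vertex violating the first condition or an edge $vu$ violating the second. Deletions of the first kind remove at most $bn$ edges. Each deletion of the second kind destroys at least $a$ paths $vuw$ whose ends currently have fewer than $s$ common neighbours. Over the whole process, each pair of ends accounts for fewer than $s$ such paths.
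\end{proof}

\begin{lemma}\label{lem:dense}
If $|G|\le3^{1.01k}$ and $\rho(G)\ge13\cdot3^k$, then $G$ contains a $k$-layer family of length $4\cdot3^{k-1}$.
\end{lemma}
\begin{proof}
Put $d=3^k$ and $s=d^{0.95}$. Lemma~\ref{lem:clean}, with $n=|G|$, $a=d$ and $b=12d$, gives a nonempty graph $H$. Call a pair of vertices \emph{heavy} if it has at least $s$ common neighbours in $H$. By Chernoff's bound, there is a partition $V(H)=V_0\cup V_1$ such that every vertex has at least $5d$ neighbours in $V_1$ and every heavy pair has at least $s/3$ common neighbours in $V_0$.

Start with a $4$-cycle in $H$ whose edges have depth $k-1$. All ears will have length three, so the set $X$ of used vertices always has size at most $4d/3$. For adjacent $v,u$, there are therefore at least $2d$ neighbours $w\in V_1\setminus X$ of $u$ such that $\{v,w\}$ is heavy. Call them the \emph{continuations} of $(v,u)$. We check below that only $o(s)$ vertices of $V_0$ are used, so a heavy pair always has two unused common neighbours in $V_0$.

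Let $vu$ be an open task of depth $j$. If $j=1$ or $3^j>s$, choose a continuation $w$ of $(v,u)$ and an unused common neighbour $z\in V_0$ of $v,w$. Use the ear $uwzv$.

Otherwise apply Lemma~\ref{lem:clean} to $H[V_1\setminus X]$, with $n=d^{1.01}$, $a=d^{0.98}$, $b=3a$ and the same $s$. At most $4d^{1.99}$ edges are deleted. In the resulting graph $H'$, every edge has an ear of length three whose interior avoids any given set of at most $s/2$ vertices. Every edge of $H'$ therefore has a $(j-2)$-crown in $H'$ with ears of length three.

There are at least $2d^2$ edges $ww'$ such that $w$ continues $(v,u)$ and $w'$ continues $(u,w)$, so one of them lies in $H'$. Choose distinct unused vertices $z,z'\in V_0$, with $z$ adjacent to $v,w$ and $z'$ adjacent to $u,w'$. Put the ear $uwzv$ on $uv$, the ear $ww'z'u$ on $wu$, and a $(j-2)$-crown from $H'$ on $ww'$. Apart from tasks of depth zero, this leaves two tasks of depth $j-1$ and two of depth $j-2$.

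Let $b_j-1$ be the number of vertices of $V_0$ needed to complete a task of depth $j$. Then $b_0=1$ and $b_1=2$. Also $b_j\le2b_{j-1}+2b_{j-2}$ if $j\ge2$ and $3^j\le s$, and $b_j\le3b_{j-1}$ otherwise. Thus $b_j\le(11/4)^j$ when $3^j\le s$, and
\[
b_{k-1}=O\bigl(d\,(11/12)^{0.95k}\bigr)=O(d^{0.93})=o(s).\qedhere
\]
\end{proof}

\subsection{Short and long ears}

\begin{lemma}\label{lem:block}
Let $s\ge1$ and $\ell\ge2$. Assign to each edge $e$ of an $n$-vertex graph $G$ a set $Z_e$ of at most $s$ vertices, containing neither end of $e$. If $e(G)>8sn^{1+1/\ell}$, then some cycle $C$ of length at most $2\ell$ avoids $Z_e$ for all $e\in E(C)$.
\end{lemma}
\begin{proof}
Sample vertices independently with probability $p=1/(2s)$. Keep an edge $e$ if both ends are sampled and no vertex of $Z_e$ is. This has probability at least $p^2/2$. If the conclusion fails, the kept edges contain no cycle of length at most $2\ell$. The Moore bound then gives $p^2e(G)/2\le2pn\cdot n^{1/\ell}$, a contradiction.
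\end{proof}

We also need a regularisation lemma, which goes back to Pyber~\cite{Pyber} and is stated in~\cite[Lemma~39]{CJMM}. Every $n$-vertex graph of average degree $d>0$ has a subgraph of average degree at least $d/(100\log_2n)$ whose maximum degree is at most six times its minimum degree.

\begin{lemma}\label{lem:sparse}
Let $G$ have $n$ vertices, where $3^{1.005k}\le n\le\exp(k^3)$. Suppose that $\rho(G)\ge3^{0.99k}$ and $D_G(n^{0.999})\le e^{-\sqrt k}\rho(G)$. Then $G$ contains a $k$-layer family of length at most $k^{3k}$.
\end{lemma}
\begin{proof}
Write $n=3^{\alpha k}$, $\ell=\lceil1.1\alpha\rceil$ and $\mu=2\ell-1$. Then
\begin{equation}\label{eq:ell}
2\le\ell\le2k^2,\qquad n^{1/\ell}\le3^{0.91k},\qquad \mu^k\le n^{0.996}.
\end{equation}
For $\ell=2$, the last inequality follows from $\alpha\ge1.005$. For $\ell\ge3$, it follows from $\log_3\mu\le0.75(\ell-1)\le0.825\alpha$. Set
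\[
\begin{gathered}
\phi=k^{-6},\qquad R=k^8,\qquad L=k^{10},\qquad r=\lceil\log^2k\rceil,\\
h=L\mu^r,\qquad s=\lceil\exp(\log^4k)\rceil,\qquad g=(2\ell s)^r.
\end{gathered}
\]
Thus $\log h=O(\log^3k)$ and $\log g=O(\log^6k)$.

\medskip\noindent\emph{An expander covered by short cycles.}
Regularisation gives $G_1\subseteq G$ with maximum degree $\Delta\ge\rho(G)/k^4$ and density at least $\Delta/12$. Let $\mathcal C$ be a maximal family of cycles of length at most $2\ell$ in $G_1$ such that each edge $e$ lies in at most $s$ members, and any two members through $e$ share only the ends of $e$.

Apply Lemma~\ref{lem:block} to the edges lying in fewer than $s$ members, where $Z_e$ consists of the other vertices of the members through $e$. By maximality and~\eqref{eq:ell}, there are at most $16\ell s|G_1|^{1+1/\ell}\le e(G_1)/2$ such edges. Hence $|\mathcal C|\ge se(G_1)/(4\ell)$.

Now delete members by the following two rules, applied to the union of the remaining members. If an edge lies in fewer than $s_0=s/(16\ell)$ members, delete them. If a set $S$ contains at most half of the vertices of a component and sends fewer than $\phi\Delta|S|$ edges to the rest, delete all members using these edges. A vertex lies in such a set $S$ at most $\log_2n$ times. The number of members deleted is therefore at most
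\[
s_0e(G_1)+s\phi\Delta|G_1|\log_2n\le se(G_1)/(8\ell).
\]
Let $H$ be a component of what remains, and restrict $\mathcal C$ to it. Each edge of $H$ lies in between $s_0$ and $s$ members. Each set $S$ with $|S|\le|H|/2$ sends at least $\phi\Delta|S|$ edges to its complement. In particular $\delta(H)\ge\phi\Delta$, so local sparsity gives $|H|>n^{0.999}$.

\medskip\noindent\emph{The construction.}
Start with a member of $\mathcal C$ whose edges have depth $k-1$. A \emph{move} on an open task $uv$ of depth $j$ consists of an ear $uPv$ of length at most $L$, together with an $r'$-crown on each edge of its interior path $P$. Here $r'=\min\{r,j-1\}$, and the ears in these crowns have length at most $\mu$. A move uses at most $h$ new vertices. It leaves two tasks of depth $j-1$ and at most $L\mu^{r'}$ tasks of depth $j-1-r'$.

Put $\nu=\mu(3L)^{1/r}$, $a_0=1$ and $a_j=3L\nu^j$ for $j\ge1$. Then
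\[
2a_{j-1}\le\tfrac23a_j,\qquad L\mu^{r'}a_{j-1-r'}\le L\nu^{j-1}\le\tfrac13a_j.
\]
If a task of depth $j$ has weight $a_j$, moves therefore do not increase the total weight. The set $X$ of used vertices always satisfies
\begin{equation}\label{eq:size}
|X|\le6\ell L\nu^k=\mu^k3^{o(k)}\le\min\{n^{0.997},k^{3k}\}.
\end{equation}

In each of at most $k$ rounds, we make disjoint moves on all open tasks by Corollary~\ref{cor:spread}. The test sets are the neighbourhoods in $H$ and, for each edge $e$, the set of vertices other than its ends on members of $\mathcal C$ through $e$. Each has size at least $s_0\ge9hR\log n$. Throughout the construction, $X$ then contains at most a proportion $3k/R$ of each test set. Consequently, every vertex has at most $\phi\Delta/4$ neighbours in $X$. Also, every edge $e$ lies in at least $s_0/2>h$ members that avoid $X$ outside $e$.

\medskip\noindent\emph{The hypothesis of Corollary~\ref{cor:spread}.}
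Let $J$ be a nonempty set of open tasks and let $|Z|\le2hR|J|$. Call two edges \emph{close} if one is reached from the other by passing at most $r$ times between edges of a common member of $\mathcal C$. Each edge is close to at most $g$ edges. Obtain $H'$ from $H-X$ by deleting all edges close to an edge that meets $Z$. At most $g\Delta|Z|$ edges are deleted.

Put $w=\lceil8ghR|J|/\phi\rceil$. By~\eqref{eq:size}, $w\le n^{0.998}$. Every $S\subseteq V(H')$ with $w\le|S|\le|H|/2$ sends out at least $\phi\Delta|S|/2$ edges in $H'$, so
\begin{equation}\label{eq:grow}
|N_{H'}(S)|\ge\phi|S|/2.
\end{equation}

Call a vertex of $H'$ \emph{good} if its ball of radius $L/2-1$ in $H'$ has more than $|H|/2$ vertices. Fewer than $w$ vertices of $H'$ are not good, by the following standard halving argument. If a ball about a set has at least $w$ vertices, increasing its radius by $2/\phi$ gives at least $2w$ vertices, by~\eqref{eq:grow}. The ball of that radius about one half of the set then has at least $w$ vertices. Starting from any $w$ vertices and halving $\lceil\log_2w\rceil$ times, we find one whose ball has at least $w$ vertices. After $O(\phi^{-1}\log n)$ further steps this ball has more than $|H|/2$ vertices. The total radius is $O(k^9)$, so that vertex is good.

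Suppose that every task in $J$ has an end with no good neighbour. These ends form a set $U$ of size at least $|J|/2$, and each has at least $\phi\Delta/2$ neighbours in $V(H')$. Together with the vertices of $H'$ that are not good, $U$ spans a graph of order at most $n^{0.999}$ and density at least
\[
\frac{\phi\Delta|U|}{2(|U|+w)}\ge\rho(G)\exp(-O(\log^6k)).
\]
This contradicts local sparsity.

Hence both ends of some task in $J$ have good neighbours. These neighbours are joined in $H'$ by a path $P$ of length at most $L-2$. It avoids $Z$, since vertices of $Z$ are isolated in $H'$. Build the crowns on $P$ greedily, taking each ear from a member of $\mathcal C$. At each step, more than $h$ internally disjoint ears avoid $X$, so one also avoids the vertices already used in this move. All edges of the crowns are close to edges of $P$, so they miss $Z$. This is the required move.
\end{proof}

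\subsection{Outer layers}

\begin{lemma}\label{lem:outer}
Let $H$ be a weak expander with $n\le\exp(k^3)$ vertices, and let $1\le t\le k$ and $b\ge2^k$ be integers. Let $X_0$ be the vertex set of a family in $H$, and suppose that every vertex has at least $b$ neighbours outside $X_0$. If $D_H(m)\le b/(1000t)$ for some $m\ge k^{10t+30}|X_0|$, then the family extends by $t$ layers to one of length at most $k^{10t}|X_0|$.
\end{lemma}
\begin{proof}
For each vertex $v$, fix a set $T_v$ of $b$ neighbours outside $X_0$. Each new layer will multiply the length by at most $k^{10}$ and use at most $b/(4t)$ vertices of each $T_v$. Let $X$ be the current vertex set. Sampling the vertices outside $X$ with probability $1/(10t)$ gives a set $B$ with $b/(20t)\le|T_v\cap B|\le b/(8t)$ for all $v$.

By Lemma~\ref{lem:forest}, the vertices of $X$ are the roots of disjoint complete binary trees with their other vertices in $B$, in which each of the two branches at the root has between $k^{20}$ and $2k^{20}$ leaves. Assign the two branches at $x$ to the two outer edges at $x$. Each outer edge $e$ thus has two leaf sets. Let $Y$ be the set of non-leaf vertices of the forest, including $X$. Let $\mathcal F_e$ consist of the vertex sets of paths in $H-Y$ that join the two leaf sets of $e$ and have at most $h=k^{10}/2$ vertices.

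We verify the hypothesis of Corollary~\ref{cor:spread} with $R=16t$. Let $1\le|Z|\le16k^{11}|J|$. Every vertex has at least $b/2$ neighbours outside $Y$. From $H-Y-Z$, repeatedly delete a vertex of degree less than $b/4$, and call the result $H'$. Fewer than $|Z|$ vertices are deleted, since otherwise the first $|Z|$ of them, together with $Z$, would have density greater than $b/8$. As $2|Z|<k^{20}|J|$, both leaf sets of some $e\in J$ meet $H'$.

By the bound on $D_H(m)$, a ball in $H'$ at least doubles at each step until it has more than $m/2$ vertices. Since $|Y|+2|Z|\le\sigma(n)m/4$, it then grows by a factor at least $1+\sigma(n)/2$ until it has more than $n/2$ vertices. Any two vertices of $H'$ are therefore at distance $O(k^9)$, which verifies the hypothesis.

Apply the corollary with the test sets $T_v$, and complete the resulting paths to ears through the trees. The ears have length at most $k^{10}$ and use at most $b/(8t)+2b/R=b/(4t)$ vertices of each $T_v$.
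\end{proof}

\begin{proposition}\label{prop:moderate}
If $|G|\le\exp(k^3)$ and $\rho(G)\ge3^{k+12}$, then $G$ contains a $k$-layer family of length at most $k^{3k}$.
\end{proposition}
\begin{proof}
Take a weak expander $H$ from Lemma~\ref{lem:extract}, with $d=3^{k+12}$. Starting from $F=H$, repeatedly replace $F$ by a subgraph with at most $|F|^{0.999}$ vertices and density greater than $e^{-\sqrt k}\rho(F)$, as long as there is one. This happens $O(\log k)$ times, so the final graph $F$ has density at least $3^{k-O(\sqrt k\log k)}$. If $|F|\ge3^{1.005k}$, apply Lemma~\ref{lem:sparse}. Otherwise $F$ shows that
\begin{equation}\label{eq:t}
D_H\bigl(3^{1.01(k-t)}\bigr)\ge30\cdot3^{k-t}
\end{equation}
for $t=\lceil k^{2/3}\rceil$.

Let $t\ge0$ be the least integer satisfying~\eqref{eq:t}, and let $W$ be a vertex set witnessing it. If $t=0$, apply Lemma~\ref{lem:dense}. If $t\ge1$, put $m=3^{1.01(k-t+1)}$ and $b=3^{k+11}$. By minimality,
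\[
D_H(m)<90\cdot3^{k-t}\le b/(1000t).
\]
Let $A$ be a uniformly random subset of $W$. The variable $e(A)-13\cdot3^{k-t}|A|$ is at most $e(W)$ and has mean at least $e(W)/30$. It is therefore positive with probability at least $1/30$. With probability $1-o(1)$, every vertex of $H$ has at least $b$ neighbours outside $A$. Fix a set $A$ with both properties.

Lemma~\ref{lem:dense} gives a $(k-t)$-layer family of length $4\cdot3^{k-t-1}$ in $H[A]$. Since $k^{10t+30}=3^{o(k)}$, Lemma~\ref{lem:outer} adds the remaining $t$ layers.
\end{proof}

\section{Adding layers in large graphs}\label{sec:layer}

We now show that a layer can be added at a cost of less than three in density. At this cost the reservoir expands only by a small constant rate, and we compensate by keeping many private neighbours for each vertex of the new cycle.

\subsection{A reservoir with linear expansion}

\begin{lemma}\label{lem:reservoir}
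There is an absolute constant $\gamma\in(0,1)$ such that the following holds for all large integers $d$. If $\rho(G)\ge d$, then there are disjoint sets $A,B\subseteq V(G)$ with $\rho(A)\ge0.4d$, and for each $v\in A\cup B$ a list $N^+(v)$ of at most $d$ neighbours in $B$, with the following property.
\begin{itemize}
\item[\textup{(E)}] If $S\subseteq A\cup B$, $1\le|S|\le\gamma|A|$ and $|Z|\le\gamma|S|$, then some $v\in S$ has $|N^+(v)\setminus(S\cup Z)|\ge\gamma d$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:orient}, we may assume that $G$ is oriented with all out-degrees $d$. Let $N$ be the least order of a subgraph of density at least $d/2$, and put $\eps=10^{-4}$. We choose $H$, $W$ and $p$ according to two cases.

\emph{Case 1: $D_G(10^4N)\ge0.99d$.} Let $H$ be a subgraph with at most $10^4N$ vertices, reoriented with all out-degrees $\lfloor0.99d\rfloor$. Put $W=V(H)$ and $p=0.45$.

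\emph{Case 2: $D_G(10^4N)<0.99d$.} Put $H=G$ and $p=0.9$. Let $W$ be a set of $N$ vertices with $\rho(W)\ge d/2$.

From now on we work in $H$. In both cases $N\le|W|\le10^4N$. Let $A_0$ contain each vertex of $W$ independently with probability $p$. The variable $e(A_0)-0.4d|A_0|$ is at most $d|W|$ and has mean at least $0.02d|W|$. With probability at least $0.01$, therefore,
\begin{equation}\label{eq:surplus}
e(A_0)-0.4d|A_0|\ge0.01d|W|.
\end{equation}

Let $\beta>0$ be a sufficiently small absolute constant. Call $S$ \emph{trapped} if there is a set $Z$ with $|Z|\le\beta|S|$ such that each vertex of $S$ has fewer than $\beta d$ out-neighbours outside $A_0\cup S\cup Z$. We claim that, with high probability as $d\to\infty$,
\begin{equation}\label{eq:trap}
\text{no trapped set $S$ has }\eps N\le|S|\le2\eps N.
\end{equation}
Each high-probability statement below follows from Chernoff's bound for a single vertex and then Markov's inequality.

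\medskip\noindent\emph{Proof of~\eqref{eq:trap} in Case 1.}
With high probability, all but $\beta\eps N$ vertices have at least $0.54d$ out-neighbours outside $A_0$. A trapped set in the given range would satisfy
\[
e(S\cup Z)\ge(1-\beta)(0.54-\beta)d|S|>d|S\cup Z|/2.
\]
Since $|S\cup Z|<N$, this contradicts the choice of $N$.

\medskip\noindent\emph{Proof of~\eqref{eq:trap} in Case 2.}
Since $(399/400)^2>0.99\cdot401/400$, the bound on $D_G(10^4N)$ implies the following.
\begin{itemize}
\item[$(*)$] If $1\le|S|\le1000N$ and $|Z|\le|S|/400$, then at least $|S|/400$ vertices of $S$ have at least $d/400$ out-neighbours outside $S\cup Z$.
\end{itemize}
Let $S^*$ be a largest set, disjoint from $W$ and of size at most $1000N$, for which there is a set $Z^*$ with $|Z^*|\le|S^*|/1000$ such that each vertex of $S^*$ has fewer than $d/400$ out-neighbours outside $W\cup S^*\cup Z^*$. Applying $(*)$ with $Z=W\cup Z^*$ shows that $|S^*|<999N$. Put $Y_0=W\cup S^*$.

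Let $Q$ be the set of vertices with more than $10^{10}d$ in-neighbours in $Y_0$. Then $|Q|\le\eps N/800$. Let $Y_{i+1}$ consist of the vertices of $Y_i$ with fewer than $d/400$ out-neighbours outside $Y_i\cup Q$. By $(*)$, these sets shrink by a factor $399/400$ while they have at least $\eps N/2$ vertices. Thus $|Y_L|\le\eps N/2$ for an absolute constant $L$.

All these sets are independent of $A_0$. With high probability, apart from at most $\beta N$ exceptions in total, each vertex of $Y_i\setminus Y_{i+1}$ with $i<L$ has at least $d/5000$ out-neighbours outside $A_0\cup Y_i\cup Q$.

Let $S$ be trapped with witness $Z$, where $|S|\le2\eps N$, and put $s_i=|S\setminus Y_i|$. We have $s_0\le1000|Z|$, since otherwise $S\setminus Y_0$ could be added to $S^*$. Each unexceptional vertex of $S\cap(Y_i\setminus Y_{i+1})$ sends at least $d/10^4$ arcs to $(Z\cup(S\setminus Y_i))\setminus Q$. By the definition of $Q$,
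\[
s_{i+1}-s_i\le\beta N+10^{14}(|Z|+s_i).
\]
As $|Z|\le\beta N$, we obtain $s_L=O(\beta N)$. For small $\beta$, this gives $|S|\le s_L+|Y_L|<\eps N$, proving~\eqref{eq:trap}.

\medskip\noindent\emph{The lists.}
For $y\in W$, let $d^-(y)$ be its number of in-neighbours in $W$. Call $y$ \emph{unlucky} if $d^-(y)\ge d$ and fewer than $d^-(y)/20$ of these in-neighbours lie outside $A_0$. With high probability, the sum of $d^-(y)$ over unlucky vertices is at most $\eps d|W|$. Fix $A_0$ satisfying this bound, \eqref{eq:surplus} and~\eqref{eq:trap}.

Let $S_0$ be a largest trapped set of size at most $\eps N$, possibly empty, and put $B=V(H)\setminus(A_0\cup S_0)$. For $v\notin S_0$, let $N^+(v)$ be its set of out-neighbours in $B$. If a nonempty set $S$ avoids $S_0$, $|S|\le\eps N$ and $|Z|\le\beta|S|$, then
\begin{equation}\label{eq:lists}
|N^+(v)\setminus(S\cup Z)|\ge\beta d\quad\text{for some }v\in S.
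\end{equation}
Otherwise $S\cup S_0$ would be trapped, contradicting either~\eqref{eq:trap} or the choice of $S_0$.

If $y\in A_0\cap S_0$ has at least $d$ in-neighbours in $B$, let $N^+(y)$ consist of $d$ of them. Discard the other vertices of $A_0\cap S_0$, and let $A$ be what remains of $A_0$. A discarded vertex $y$ that is not unlucky satisfies $d^-(y)\le20(d+d_0(y))$, where $d_0(y)$ counts its in-neighbours in $S_0$. The number of edges lost is thus at most
\[
d|S_0|+40d|S_0|+\eps d|W|\le42\eps d|W|.
\]
By~\eqref{eq:surplus}, $e(A)>0.4d|A|$.

Finally, take $\gamma=\min\{\beta/4,10^{-8}\}$, and let $S,Z$ be as in (E). Then $|S|\le\eps N$. If $|S\setminus S_0|\ge|S|/4$, apply~\eqref{eq:lists} to $S\setminus S_0$. Otherwise $|(S\setminus S_0)\cup Z|\le|S\cap S_0|/2$. Each vertex of $B$ occurs in at most $d$ lists of vertices of $S_0$. Some $y\in S\cap S_0$ therefore has at least $d/2$ list entries outside $S\cup Z$.
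\end{proof}

\subsection{Supported walks}

A walk is \emph{$a$-supported} by a vertex set $T$ if each of its vertices lies in $T$ and has at least $a$ neighbours in $T$. These neighbours may be shared. The next lemma makes them private.

\begin{lemma}\label{lem:stars}
Let $M\ge1$ and $a=M^2+M+4$. If a $y$--$y'$ walk in $G$ is $a$-supported by $T$, then $G[T]$ has a $y$--$y'$ path whose vertices are the centres of disjoint stars in $G[T]$, each with $M$ leaves.
\end{lemma}
\begin{proof}
Let $P=p_0\cdots p_r$ be an induced $y$--$y'$ path using vertices of the walk. A vertex of $T\setminus V(P)$ is a \emph{shortcut at $p_i$} if it is adjacent to $p_i$ and to at least $M+1$ later vertices of $P$. Build a path from $p_0$ to $p_r$ as follows. If there is no shortcut at the current vertex $p_i$, go to $p_{i+1}$. Otherwise choose a shortcut $w$ whose last neighbour $p_j$ is as late as possible, and go through $w$ to $p_j$. Give $w$ a star on $M$ of the skipped vertices. No shortcut is used twice.

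Consider $z\in T\setminus V(P)$, and let $p_i$ be its first visited neighbour, if it has one. If $z$ is not a shortcut at $p_i$, then it is never used and has at most $M+1$ visited neighbours. If it is a shortcut at $p_i$, then the new path jumps at least as far as the last neighbour of $z$. In that case $z$ has at most two visited neighbours, and if $z$ is used, they are its neighbours on the new path.

Each visited $p_i$ thus has at least $a-4=M(M+1)$ neighbours in $T$ outside both paths, and each such neighbour is adjacent to at most $M+1$ visited vertices. Hall's theorem supplies the remaining stars.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $d$ be large in terms of $a$. Suppose that $\rho(G),\delta(G)\ge d$, and let $H$ be given by Lemma~\ref{lem:extract}. If $F,F'\subseteq V(H)$ have size at least $s\ge d$, then there is a random set $T\subseteq V(G)$ which always has size at most $\log^4|G|$, always $a$-supports a walk from $F$ to $F'$, and satisfies
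\[
\sum_v\Pr(v\in T)^2\le s^{-2/5}.
\]
\end{lemma}
\begin{proof}
Call $T$ \emph{admissible} if it has the first two properties. We claim that, for every $f:V(G)\to[0,\infty)$ with $\|f\|_2\le1$, some admissible $T$ has $\sum_{v\in T}f(v)\le s^{-1/5}$. The lemma follows by the usual duality for extremal length. Indeed, let $\mu$ be the point of least norm in the convex hull of the indicators of admissible sets. Then $\langle\mu,\mathbf1_T\rangle\ge\|\mu\|_2^2$ for all admissible $T$, and the claim with $f=\mu/\|\mu\|_2$ gives $\|\mu\|_2\le s^{-1/5}$.

To prove the claim, put $s_0=s/2$ and $s_{i+1}=s_i(1+\sigma(s_i)/2)$. Stop at the first index $I$ with $s_I>|H|/2$. Each interval $[x,2x)$ contains $O(\log^2x)$ terms, so
\[
I=O(\log^3|H|),\qquad\sum_{i\le I}s_i^{-1/4}=O(s^{-1/4}\log^2s).
\]
Let $Z_i=\{v:f(v)>s_i^{-1/4}\}$, so that $|Z_i|\le\sqrt{s_i}$. Obtain $Z_i^*$ by adding all vertices with fewer than $a$ neighbours in $G-Z_i$. Then $|Z_i^*|\le51|Z_i|$. Otherwise $Z_i$ and $50|Z_i|$ of the added vertices would form a set of fewer than $|H|$ vertices with density at least $50(d-a)/51>0.95d$.

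Define $S_0=F\setminus Z_0^*$ and $S_{i+1}=(S_i\cup N_H(S_i))\setminus Z_{i+1}^*$. We have $|S_0|\ge s_0$. If $i<I$ and $|S_i|\ge s_i$, expanding a subset of size $\lfloor s_i\rfloor$ gives
\[
|S_{i+1}|\ge(s_i-1)(1+\sigma(s_i))-51\sqrt{s_{i+1}}\ge s_{i+1}.
\]
Thus $|S_I|>|H|/2$, and $S_I$ meets the corresponding set grown from $F'$.

Trace a common vertex back to $F$ and to $F'$, choosing one vertex at each index $i$ on each side. To each vertex chosen at index $i$, add $a$ of its neighbours outside $Z_i$. The resulting set has at most $2(a+1)(I+1)$ vertices, so it is admissible. Its weight is at most $2(a+1)\sum_is_i^{-1/4}\le s^{-1/5}$.
\end{proof}

\subsection{Equipped families}

The next definition depends on absolute constants $M_1,M_2,\ldots$, which are chosen in turn in Lemma~\ref{lem:step}.

\begin{definition}
A tree of \emph{type $0$} is a single root. A tree of \emph{type $j\ge1$} with root $x$ consists of two \emph{arms} and a tree of type $j-1$ attached at each non-leaf vertex of their union, including $x$. The arms are trees rooted at $x$ and otherwise disjoint, each with $M_j$ leaves and at most $2M_j$ vertices. A family is \emph{$j$-equipped in $G$} if the vertices of its outer cycle are the roots of disjoint trees of type $j$ in $G$.
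\end{definition}

The order of a tree of type $j$ is bounded in terms of $M_1,\ldots,M_j$. A star with $2(M_1+\cdots+M_j)$ leaves has type $j$. There is also a tree of type $j$ with maximum degree at most $2j+1$: form each arm by joining its root to the root of a binary tree.

\begin{lemma}\label{lem:step}
The constants $M_1,M_2,\ldots$ can be chosen so that, for each $j\ge1$, there is $c_j$ with the following property. If $\rho(G)\ge d\ge c_j$, then there is a set $A\subseteq V(G)$ with $\rho(A)\ge0.35d$ such that every family of length $q$ which is $j$-equipped in $G[A]$ and satisfies
\begin{equation}\label{eq:short}
c_j\log d\,\log(qd)\le\log|A|
\end{equation}
extends by one layer to a family of length at most $q\log^5|G|$ which is $(j-1)$-equipped in $G$.
\end{lemma}
\begin{proof}
Let $M'=1+2(M_1+\cdots+M_{j-1})$ and $a=M'^2+M'+4$. We take $M=M_j$ large in terms of $a$, and then $c_j$ large in terms of $M_1,\ldots,M_j$. By Lemma~\ref{lem:orient}, assume that $\delta(G)\ge d$. Take $H$ from Lemma~\ref{lem:extract}, and apply Lemma~\ref{lem:reservoir} to $H$ with $\lfloor0.9d\rfloor$ in place of $d$. This gives $A$, $B$ and the lists, with $\rho(A)\ge0.35d$. In (E), the vertex $v$ has at least $M\ge a$ entries outside $S\cup Z$.

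\medskip\noindent\emph{Steps.}
Fix a maximal family of disjoint stars, each with a centre $u\in B$ and $M$ leaves from $N^+(u)$. Call the centres \emph{nodes}. A \emph{step} from $v_0\in A\cup B$ is a walk $v_0\cdots v_\ell$ ending at a node, together with $a$ vertices of $N^+(v_i)$ for each $i<\ell$. We require that $\ell\ge1$, and that each $v_{i+1}$ belongs to $N^+(v_i)$ or is the centre of the star containing $v_i$. The \emph{body} of the step consists of $v_1,\ldots,v_\ell$ and the selected list entries. It lies in $B$.

Put $C=\lceil20/\gamma^2\rceil$. We first prove the following.
\begin{itemize}
\item[$(\dagger)$] Let $z\ge1$ be an integer with $2CMz\le\gamma|A|$. If $S\subseteq A\cup B$, $|S|\ge Cz$ and $|Z|\le z$, then there is a step of length $O(\log M)$ from a vertex of $S$ whose body avoids $Z$.
\end{itemize}
Assume that $|S|=Cz$. Let $Z_1$ consist of $Z$ and all vertices of $A\cup B$ with fewer than $a$ list entries outside $Z$. By (E), $|Z_1|\le3z/\gamma$. Let $Z_2$ be the union of $Z_1$ and the stars that meet it, so that $|Z_2|\le6Mz/\gamma$.

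Put $S_0=S\setminus Z_1$, and obtain $S_{i+1}$ from $S_i$ by adding all list entries of its vertices that lie outside $Z_1$. We have $|S_i|\ge|S_0|\ge6z/\gamma^2$. As long as $|S_i|\le\gamma|A|$, property (E) gives
\[
|S_{i+1}|\ge(1+\gamma)|S_i|-|Z_1|\ge(1+\gamma/2)|S_i|.
\]
Hence $|S_i|\ge2CMz$ for some $i=O(\log M)$.

Apply (E) to $Z_2$ and a subset of $S_i\setminus(S\cup Z_2)$ of size $\lceil6Mz/\gamma^2\rceil$. We obtain a vertex $v\in B$ in this subset with $M$ list entries outside $Z_2$. By maximality, $v$ or one of these entries lies in one of the fixed stars, and that star avoids $Z_1$. Walk from $S_0$ to $v$ and on to the centre of this star. The walk avoids $Z_1$, so the list entries can be selected outside $Z$. This proves $(\dagger)$.

From now on, steps have length at most $\ell_0=O(\log M)$, which is one more than the bound in $(\dagger)$. Their bodies have size at most $h=(a+1)\ell_0$. We choose $M$ so large that $M\ge32Ch$.

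\medskip\noindent\emph{Branching from the arms.}
Consider a $j$-equipped family as in the statement. Its trees have at most $qd$ vertices in total, and their roots carry $2q$ arms with $M$ leaves each. Put $r=\lceil20\log_2(qd)\rceil$. Let $\Omega$ be the set of nodes reachable from a leaf of one of these arms by at most $r$ consecutive steps. A step has at most $d+1$ ways to continue from each vertex, so
\[
|\Omega|\le2qM(d+2)^{\ell_0r}.
\]
By~\eqref{eq:short}, we may assume that $2CM\cdot8h(2q+2|\Omega|)\le\gamma|A|$. This gives the size condition in each use of $(\dagger)$ below.

We apply Lemma~\ref{lem:haxell} with one index for each arm and two for each node of $\Omega$. The family of an index consists of the bodies of steps from a leaf of the arm, or from the node, respectively. Let $|Z|\le2h|J|$. If at least half of $J$ consists of arms, apply $(\dagger)$ to their leaves with $z=2h|J|$.

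Otherwise $J$ involves a set $U$ of at least $|J|/4$ nodes, and $|Z|\le z=8h|U|\le M|U|/4$. At least half of the nodes in $U$ have at least $M/2\ge a$ leaves outside $Z$. These leaves number at least $M|U|/4\ge Cz$. Apply $(\dagger)$ to them, and extend the resulting step back to the node. This verifies the hypothesis.

We have now chosen one step for each arm and two for each node of $\Omega$, with disjoint bodies. Each arm starts $2^r$ sequences of $r+1$ consecutive chosen steps. A node ends at most one chosen step, so any sequence starting at an arm can be recovered backwards from its final step. The $2^r$ sequences from an arm therefore end at distinct nodes, and sequences from different arms share no step. The \emph{trail} of one of these final nodes is the starting leaf together with the bodies of the $r+1$ steps leading to it. Trails from different arms are disjoint.

\medskip\noindent\emph{Joining the arms.}
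Assign the two arms at each vertex of the outer cycle to the two outer edges at that vertex. For each outer edge $e$, apply Lemma~\ref{lem:connect} to the final nodes of its two arms, with $s=2^r\ge(qd)^{20}$. Choose the sets $T_e$ independently. For each $T_e$, fix a supported walk, and let $T_e^*$ be the union of $T_e$ and the trails of the two ends of this walk.

Each vertex lies in $T_e$ with probability at most $(qd)^{-4}$. By the Cauchy--Schwarz inequality, two of the sets $T_e$ meet with probability at most $(qd)^{-8}$. The probability that some $T_e$ meets the equipping trees or a set $T_{e'}^*$ with $e'\ne e$ is thus at most
\[
\frac{q\cdot qd}{(qd)^4}+\frac{q^2}{(qd)^8}+\frac{2q^2((r+1)h+1)}{(qd)^4}<1.
\]
Fix an outcome in which this does not happen. The sets $T_e^*$ are then disjoint. The equipping trees lie in $A$ and the bodies lie in $B$, so $T_e^*$ meets these trees only in its two starting leaves. It $a$-supports a walk between those leaves.

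Apply Lemma~\ref{lem:stars} in each $T_e^*$ with $M'$ in place of $M$, and complete the resulting path through the two arms to an ear on $e$. The ears give a new outer cycle. Its vertices in the sets $T_e^*$ have private stars with $M'$ leaves, which contain trees of type $j-1$. Its other vertices are non-leaf vertices of arms, and keep their trees of type $j-1$. Finally, since $2^r\le|G|$, each ear has length at most
\[
4M+2(r+1)h+2+\log^4|G|\le\log^5|G|.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

To start the process we need an equipped family. For this we use the following consequence of~\cite[Lemma~4.1]{AGH}.

\begin{lemma}\label{lem:anchored}
Let $r>0$, and let $V(G)=Q\cup Z$ be a partition with $\delta(G)\ge\max\{256,8r\}$ and $\delta(G[Z])\ge r$. Then there are disjoint $A,B\subseteq Q$ such that $e(A)\ge e(Q)/128$ and every vertex of $A\cup B\cup Z$ has at least $r$ neighbours in $B\cup Z$.
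\end{lemma}

\begin{lemma}\label{lem:equip}
Let $d$ be large in terms of $t\ge1$. If $\rho(G)\ge d$, then there is a set $A\subseteq V(G)$ with $\rho(A)\ge d/(10^5t)$ such that every family in $G[A]$ of length at most $\sqrt{|A|}$ is $t$-equipped in $G$.
\end{lemma}
\begin{proof}
Assume that $\delta(G)\ge d$. Put $\Delta=2t+1$ and $\lambda=d/(64\Delta)$. Let $W$ be a smallest set with $\rho(W)\ge\lambda$, and let $N=|W|$. Then $D_G(N-1)<\lambda$. Averaging over subsets of size $N-1$ gives $D_G(2N)<3\lambda$, and in particular $|G|>2N$.

From $G-W$, repeatedly delete a vertex of degree less than $d/8$. Fewer than $N$ vertices are deleted, since otherwise the first $N$ of them, together with $W$, would have density at least $7d/16$. Let $Z$ be the remaining set and $Q$ its complement in $V(G)$. Lemma~\ref{lem:anchored}, with $r=d/8$, gives $A$ and $B$. Since $|A|\le|Q|<2N$, we have $\rho(A)\ge\lambda/256\ge d/(10^5t)$.

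Given a family as in the statement, apply Lemma~\ref{lem:forest} with the reservoir $B\cup Z$, $b=d/8$, $m=N-1$, and a tree of type $t$ with maximum degree at most $\Delta$. The size conditions hold because this tree has bounded order and $N\ge\lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $t$ such that
\[
\frac{0.35^t}{10^5t}\ge3^{-t},
\]
and then a sufficiently large integer $k_1>t$. For $k\ge1$, write $K=k+k_1$ and $d=3^{K+t+12}$. We prove by induction on $k$ that every graph $G$ with $\rho(G)\ge d$ contains a $k$-layer family of length at most $(\log|G|)^{5K}$.

Suppose first that some subgraph with at most $\exp(K^3)$ vertices has density at least $d/3^t=3^{K+12}$. Proposition~\ref{prop:moderate} gives a $K$-layer family of length at most $K^{3K}$. Since $\log|G|\ge K$, its innermost $k$ cycles suffice. We may therefore assume that every subgraph of density at least $d/3^t$ has more than $\exp(K^3)$ vertices.

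Put $G_0=G$. For $i=1,\ldots,t$, apply Lemma~\ref{lem:step} to $G_{i-1}$, with $j=i$ and density parameter $0.35^{i-1}d$. Let $G_i$ be the subgraph induced by the resulting set. Obtain $G_*\subseteq G_t$ in the same way from Lemma~\ref{lem:equip}. By the choice of $t$, all these graphs have density at least $d/3^t$, so each has more than $\exp(K^3)$ vertices.

If $k>t$, the induction hypothesis gives a $(k-t)$-layer family in $G_*$ of length at most $(\log|G_*|)^{5(K-t)}$. If $k\le t$, take instead a shortest cycle of $G_*$, which satisfies the same length bound by the Moore bound. In both cases the length is at most $\sqrt{|G_*|}$, so the family is $t$-equipped in $G_t$.

Now let $i$ run from $t$ down to $1$. Suppose that we have a family which is $i$-equipped in $G_i$ and has length $q\le(\log|G_i|)^{5(K-i)}$. Since $\log|G_i|\ge K^3$ and $K\ge k_1$,
\[
c_i\log d\,\log(qd)=O(K^2\log\log|G_i|)\le\log|G_i|.
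\]
Thus~\eqref{eq:short} holds. We obtain one more layer, and the new family is $(i-1)$-equipped in $G_{i-1}$ and has length at most $(\log|G_{i-1}|)^{5(K-i+1)}$. After $t$ such steps we have at least $k$ layers, with length at most $(\log|G|)^{5K}$. This completes the induction.

The first assertion of the theorem follows with $c=3^{k_1+t+12}$. Together with the trivial bound $f_k(n)\le\binom n2+1\le n^2$, it gives the upper bound on $f_k(n)$. The lower bound was proved in the introduction.
\end{proof}

\end{document}
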